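\documentclass[11pt]{article}

\usepackage[paper=a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{xspace}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\newcommand{\TM}{\textsc{Term-Match}\xspace}
\newcommand{\FC}{\textsc{Fit-Correlation}\xspace}
\newcommand{\TC}{\textsc{Tree-Correlation}\xspace}
\newcommand{\LO}{\textsc{Linear-Overlap}\xspace}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sub}{\operatorname{sub}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tree Pattern Matching with Repeated Variables\\ in Near-Linear Time}
\author{Claude}
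\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study tree pattern matching as it arises in term rewriting, where a variable may occur several times in the pattern and all of its occurrences must be matched to equal subterms. Without repeated variables, near-linear time algorithms have been known since the 1990s. With them, no worst-case bound polynomially better than the naive quadratic one appears to have been known.

For a pattern with $m$ nodes and a text with $n\geq m$ nodes, we find all matches in $O(n\log m)$ expected time, however many variables there are and however often they repeat. The algorithm never misses a match, and with high probability it reports no false one. Its main step computes a cross-correlation of two trees at all nodes where the first tree fits inside the second. We then drop the requirement that the tree fits and give a deterministic $O(n\sqrt m\log m)$ time algorithm. This finds, within the same bound, all subterms of one linear term that unify with another.
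\end{abstract}

\section{Introduction}

A term pattern is an ordered labelled tree some of whose leaves are variables. It matches a term if its variables can be replaced by terms so that the two become identical. Our task is to find every subterm of a large term, the text, that a given pattern matches. This is the first step in applying a rewrite rule, and so it is a basic operation of theorem provers, computer algebra systems and optimising compilers.

A pattern is \emph{linear} if no variable occurs in it twice. Many familiar rules have a left-hand side that is not linear, for example
\begin{equation*}
  X-X\;\to\;0 \qquad\text{and}\qquad X\cdot Y+X\cdot Z\;\to\;X\cdot(Y+Z)\,.
\end{equation*}
For a pattern with $m$ nodes and a text with $n$ nodes, trying every node in turn takes $O(nm)$ time. A long line of work has brought this down to near-linear time, but only for linear patterns. One can of course rename the occurrences of each variable apart, match the resulting linear pattern, and then test the required equalities wherever it matches. However, there may be $\Theta(n)$ such nodes and $\Theta(m)$ equalities to test at each. The nonlinear problem was studied by Ramesh and Ramakrishnan~\cite{RR92}, and as far as we know it has been open since then whether it can be solved in $O(nm^{1-\epsilon})$ time for some $\epsilon>0$. We show that it can be solved in near-linear time.

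A random linear combination of the equalities at a node $v$ is a sum of the form
\begin{equation*}
  \sum_{u} w(u)\,a(vu)\,,
\end{equation*}
where $u$ runs over the pattern and $vu$ is the text node that lies under $u$ when the root of the pattern is placed at $v$. For strings, the fast Fourier transform (FFT) gives all these sums at once. For trees, computing them at every node is at least as hard as computing text-to-pattern Hamming distances. What saves us is that a sum is needed only where the whole pattern fits inside the text. We encode the values of the text in a few arrays of linear total size, so that ordinary cross-correlations of these arrays give the exact sum at every such node.

\subsection{Problems and our results}

Every function symbol has a fixed arity. We name a node of an ordered tree by its \emph{address}, the sequence of child numbers that leads to it from the root, and we identify a tree with its set of addresses. The concatenation of addresses $v$ and $u$ is $vu$, and $T|_v$ is the subterm of $T$ rooted at $v$. In each problem the input is a pattern $P$ with $m\geq2$ nodes and a text $T$ with $n\geq m$ nodes.

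\begin{problem}[\TM]
The pattern and text are terms, and variables may repeat in $P$. Report every $v\in T$ for which there is a substitution $\sigma$ with $\sigma(P)=T|_v$. Any variables in $T$ are treated as constants.
\end{problem}

Our main result is that \TM can be solved in $O(n\log m)$ expected time (Theorem~\ref{thm:match}). The algorithm is Monte Carlo with one-sided error. Every match is reported, and for any chosen constant $\gamma$ the probability that some other node is reported is at most $n^{-\gamma}$. The bound does not depend on the number of variables or on the signature.

The result follows from an algorithm for a numerical problem. We say that $P$ \emph{fits} at $v\in T$ if $vu\in T$ for every $u\in P$.

\begin{problem}[\FC]
Each $u\in P$ has an integer weight $w(u)$ and each $x\in T$ has an integer value $a(x)$. Report the nodes $v$ at which $P$ fits, and for each of them output
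\begin{equation*}
  \sum_{u\in P} w(u)\,a(vu)\,.
\end{equation*}
\end{problem}

We solve \FC in $O(n\log m)$ expected time with the same kind of error (Theorem~\ref{thm:fit}). Our second topic is the case where the pattern may stick out of the text.

\begin{problem}[\TC]
With weights and values as above, output for every $v\in T$ the number
\begin{equation*}
  C(v)=\sum_{u\in P\,:\;vu\in T} w(u)\,a(vu)\,.
\end{equation*}
\end{problem}

This is what is needed when both terms contain variables, as in the search for critical pairs of two left-linear rewrite rules.

\begin{problem}[\LO]
The pattern and text are linear terms with no variable in common. Report every $v\in T$ for which $P$ and $T|_v$ are unifiable.
\end{problem}

We solve both problems deterministically in $O(n\sqrt m\log m)$ time (Theorem~\ref{thm:general} and Corollary~\ref{cor:overlap}). We know of no earlier $O(nm^{1-\epsilon})$ time algorithm for either.

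\subsection{Related work}

Tree pattern matching for linear patterns goes back to Hoffmann and O'Donnell~\cite{HO82}. Kosaraju~\cite{Kos89} was the first to break the quadratic bound, with an $\tilde O(nm^{3/4})$ time algorithm. Dubiner, Galil and Magen~\cite{DGM94} used periodicity to obtain $\tilde O(n\sqrt m)$ time. Cole and Hariharan~\cite{CH03} reduced the problem to subset matching, which led to a deterministic $O(n\log^3n)$ time algorithm~\cite{CHI99}, later improved to $O(n\log^2m)$~\cite{CH02}, and to Indyk's Monte Carlo $O(n\log n)$ time algorithm~\cite{Ind98}. Our bound for arbitrary patterns is therefore no larger than any of these bounds for linear ones. The reduction in Section~\ref{sec:trees} follows the plan of~\cite{CH03}, with a spine in the pattern and maximal periodic paths in the text. We prove it in full because we need it to carry node values and to produce pieces of size polynomial in $m$.

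The algorithm of Ramesh and Ramakrishnan~\cite{RR92} allows repeated variables and takes linear time on average, but it does not improve on $O(nm)$ in the worst case. More recent automaton-based methods match a linearised pattern and then compare subterms at each candidate~\cite{BE22}. On strings, matching with repeated variables is known as function matching. Amir, Aumann, Lewenstein and Porat~\cite{AALP06} solved it in randomised $O(n\log n)$ time by giving random weights to the differences between positions that carry the same variable. We use their test in Section~\ref{sec:match}. We write it with differences taken along a permutation, as Butman et al.~\cite{BCC13} do in order to cancel an unknown additive shift.

The new ingredient in our main result is the encoding in Section~\ref{sec:sparse}, which draws on three known ideas. Overlaying sparse strings at random offsets is due to Cole and Hariharan~\cite{CH02}, who use logarithmically many full-size tables to test containment. Storing a function so that each value is a sum of table cells is the idea behind retrieval structures built by peeling~\cite{MWHC96,CKRT04}. Tables that shrink as keys are peeled off appear in stacked invertible Bloom lookup tables~\cite{FLOS23} and in sparse convolution~\cite{Vau26}. We build a retrieval structure of linear size whose hash functions commute with shifts, so that it can be queried through the FFT.

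The correlation of a string with all downward paths of a tree takes $O(n\log m)$ time~\cite{TIIBT13}, but there the pattern does not branch. Section~\ref{sec:general} uses the division into frequent and infrequent symbols from Abrahamson's algorithm for Hamming distances~\cite{Abr87}. That string problem has very recently been solved in $O(nm^{1/2-\epsilon})$ time by Fischer, Jin, Polak and Uzna\'nski~\cite{FJPU26}.

\subsection{Basic notation}\label{sec:notation}

We write $[s]=\{0,\ldots,s-1\}$, and $\tilde O$ hides polylogarithmic factors. The model is the word RAM with $\Theta(\log n)$-bit words and constant-time sampling of uniform integers. Labels, weights and values are integers of $O(\log n)$ bits. In this model the FFT computes the ordinary or cyclic cross-correlation of two such integer arrays of length $M$ exactly in $O(M\log M)$ time. For arrays of lengths $M\geq M'\geq2$, cutting the longer one into overlapping blocks gives the ordinary cross-correlation in $O(M\log M')$ time.

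A word has \emph{period} $p$ if any two of its letters at distance $p$ are equal. It is \emph{primitive} if it is not a power of a shorter word. We use three standard facts about words.
\begin{itemize}
  \item If $p$ and $q$ are periods of $z$ and $p+q\leq|z|$, then $\gcd(p,q)$ is a period of $z$~\cite{FW65}.
  \item If $p$ is the smallest period of $z$, then the prefix of $z$ of length $p$ is primitive.
  \item The $p$ rotations of a primitive word of length $p$ are distinct and primitive.
\end{itemize}

For \FC and \TC we may assume that both trees are \emph{binary}, that is, prefix-closed subsets of $\{0,1\}^*$. To arrange this, replace each child number $i\geq1$ by the word $01^{i-1}$. This is the first-child, next-sibling representation, and it is computed in linear time. The replacement is injective and respects concatenation, so it changes neither the number of nodes nor whether $vu\in T$. In a binary text, $\sub(v)$ is the set of descendants of $v$, including $v$, and is empty if $v\notin T$.

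Given a binary word $z$ with $|z|\leq m$, we can find all pairs $v,vz\in T$ in $O(n)$ time. We run the string matching automaton of $z$~\cite{KMP77} during a depth-first search of $T$ and read $v$ off the stack.

\subsection{Organisation}

Section~\ref{sec:sparse} solves an analogue of \FC for sparse arrays. Section~\ref{sec:trees} reduces trees to such arrays and derives the algorithm for \TM. Section~\ref{sec:general} treats \TC and \LO, and Section~\ref{sec:discussion} lists some questions that remain.

\section{Correlation of sparse arrays}\label{sec:sparse}

Let $s\geq4$. A \emph{key} is a pair $(c,x)$ consisting of a \emph{track} $c\in[s]$ and an integer \emph{position} $x$. We write $(c,x)+i=(c,x+i)$. The input in this section is two sets $A,B\subseteq[s]\times[s]$ of at most $s$ keys each, with integer values $a$ on $A$ and integer weights $w$ on $B$. A shift $i\in[s]$ \emph{fits} if $B+i\subseteq A$. We want to find the shifts that fit and, for each of them, the sum
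\begin{equation}\label{eq:sparse}
  \sum_{\kappa\in B}w(\kappa)\,a(\kappa+i)\,.
\end{equation}

One FFT per track would take quadratic time. Overlaying all tracks in one array of length $O(s)$ is fast, but then many keys collide and the sums are corrupted. We overlay the tracks a few times and choose the contents of the cells so that the errors cancel.

\subsection{Separating the keys}

\begin{definition}
A \emph{fold} with modulus $M$ is a function $h(c,x)=(\delta_c+x)\bmod M$, with one offset $\delta_c$ for each track. Given folds $h_1,\ldots,h_R$, let $A_1=A$, and let $A_{r+1}$ be the set of keys in $A_r$ that have the same value under $h_r$ as some other key in $A_r$. The folds \emph{separate} $A$ if $A_{R+1}$ is empty.
\end{definition}

A key only has to be isolated from the keys that remain, so the moduli can shrink quickly.

\begin{lemma}\label{lem:separate}
In $O(s\log\log s)$ expected time we can find folds $h_1,\ldots,h_R$ that separate $A$, where $R=O(\log\log s)$ and the moduli satisfy $M_1+\cdots+M_R=O(s)$.
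\end{lemma}
\begin{proof}
Suppose that $A_r$ is known and not empty. Put $\epsilon_r=|A_r|/s\leq1$ and $Q=\lceil8s\epsilon_r^{1/3}\rceil$. Choose $M_r$ uniformly from $\{Q,\ldots,2Q-1\}$, and then choose the offsets independently and uniformly from $[M_r]$.

Two keys on different tracks collide with probability at most $1/Q$. Two distinct keys on the same track collide only if $M_r$ divides the distance $d$ between their positions, where $0<d<s$. Such a modulus is determined by the quotient $d/M_r$, which is a positive integer smaller than $s/Q$. These keys therefore collide with probability at most $s/Q^2$. By the union bound, a given key of $A_r$ belongs to $A_{r+1}$ with probability at most
\begin{equation*}
  \epsilon_rs\cdot\max\Big(\frac1Q,\frac{s}{Q^2}\Big)
  \leq\max\Big(\frac{\epsilon_r^{2/3}}{8},\frac{\epsilon_r^{1/3}}{64}\Big)
  \leq\frac{\epsilon_r^{1/3}}{8}\,.
\end{equation*}
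By Markov's inequality, with probability at least $1/2$ we have
\begin{equation}\label{eq:decay}
  \epsilon_{r+1}\leq\epsilon_r^{4/3}/4\,.
\end{equation}
Choosing the fold and computing $A_{r+1}$ takes $O(s)$ time. We repeat the choice until~\eqref{eq:decay} holds, which takes at most two attempts in expectation.

It follows from~\eqref{eq:decay} that $\epsilon_r\leq4^{-(4/3)^{r-2}}$ for $r\geq2$. Hence $\epsilon_r<1/s$, and $A_r$ is empty, after $O(\log\log s)$ steps. It also follows that $\epsilon_r\leq4^{1-r}$. Since $M_r<2Q\leq18s\epsilon_r^{1/3}$, the moduli sum to $O(s)$.
\end{proof}

\subsection{Encoding the values}

Fix folds as in Lemma~\ref{lem:separate}. Arrays $Y_1,\ldots,Y_R$ of lengths $M_1,\ldots,M_R$ assign to \emph{every} key $\kappa$, in $A$ or not, the number
\begin{equation*}
  \widehat a(\kappa)=\sum_{r=1}^{R}Y_r[h_r(\kappa)]\,.
\end{equation*}

\begin{lemma}\label{lem:encode}
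Given the values $a$, we can compute in $O(sR)$ time arrays $Y_1,\ldots,Y_R$ such that
\begin{enumerate}
  \item[(i)] $\widehat a(\kappa)=a(\kappa)$ for every $\kappa\in A$;
  \item[(ii)] for every key $\kappa$, the number $\widehat a(\kappa)$ is a linear combination of the values $a(\lambda)$, $\lambda\in A$, whose coefficients depend only on $\kappa$, $A$ and the folds;
  \item[(iii)] all entries are integers of absolute value at most $2^R\max|a|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{level} of $\kappa\in A$ is the largest $r$ with $\kappa\in A_r$. If $\kappa$ has level $r$, then it is the only key of $A_r$ mapped to the cell $Y_r[h_r(\kappa)]$, and we say that it \emph{owns} this cell. No cell has two owners. Set all cells without an owner to zero. Then, for $r=R,R-1,\ldots,1$ and each key $\kappa$ of level $r$, set
\begin{equation}\label{eq:fill}
  Y_r[h_r(\kappa)]=a(\kappa)-\sum_{r'>r}Y_{r'}[h_{r'}(\kappa)]\,.
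\end{equation}
This takes $O(sR)$ time.

Let $\kappa$ have level $r$ and let $r'<r$. Since $\kappa\in A_{r'+1}$, at least two keys of $A_{r'}$ are mapped to the cell $Y_{r'}[h_{r'}(\kappa)]$. That cell has no owner and is zero. Together with~\eqref{eq:fill} this proves~(i). Property~(ii) holds because~\eqref{eq:fill} is linear in the values. For~(iii), downward induction on $r$ shows that the entries of $Y_r$ have absolute value at most $2^{R-r}\max|a|$.
\end{proof}

Because folds commute with shifts, the encoded values can be correlated with $B$ directly.

\begin{lemma}\label{lem:correlate}
The numbers
\begin{equation*}
  X_{w,a}(i)=\sum_{\kappa\in B}w(\kappa)\,\widehat a(\kappa+i)\,,\qquad i\in[s],
\end{equation*}
can be computed with cyclic cross-correlations of total length $O(s)$ and $O(sR)$ further time. If $i$ fits, then $X_{w,a}(i)$ is the sum~\eqref{eq:sparse}.
\end{lemma}
\begin{proof}
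For $y\in[M_r]$, let $W_r[y]$ be the total weight of the keys $\kappa\in B$ with $h_r(\kappa)=y$. As $h_r(\kappa+i)=(h_r(\kappa)+i)\bmod M_r$, we have
\begin{equation*}
  X_{w,a}(i)=\sum_{r=1}^R\;\sum_{y\in[M_r]}W_r[y]\;Y_r[(y+i)\bmod M_r]\,.
\end{equation*}
For each $r$, the inner sums are the entries of one cyclic cross-correlation of length $M_r$. Building the arrays and adding up the results takes $O(sR)$ time. The last claim is Lemma~\ref{lem:encode}(i).
\end{proof}

\subsection{The algorithm}

It remains to recognise the shifts that fit. We do so by correlating a second set of values, for which the correct answer can be predicted. Algorithm~\ref{alg:sparse} gives the steps. Its parameter $N$ is a positive integer of $O(\log n)$ bits.

\begin{algorithm}[t]
\caption{Correlation of sparse arrays.\label{alg:sparse}}
\begin{enumerate}
  \item Find folds that separate $A$.
  \item Draw $\rho(\kappa)$ for $\kappa\in B$, $\alpha_c$ for $c\in[s]$ and $\beta_x$ for $x\in[2s]$, independently and uniformly from $\{1,\ldots,N\}$. Give each $(c,x)\in A$ the test value $b(c,x)=\alpha_c\beta_x$.
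  \item For all $i\in[s]$ compute $X_{w,a}(i)$, $X_{\rho,b}(i)$ and
  \[ X^*(i)=\sum_{(c,j)\in B}\rho(c,j)\,\alpha_c\,\beta_{j+i}\,. \]
  \item Report each $i$ with $X_{\rho,b}(i)=X^*(i)$, together with $X_{w,a}(i)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:sparse}
Algorithm~\ref{alg:sparse} runs in $O(s\log s)$ expected time. It reports every shift that fits, with the correct sum~\eqref{eq:sparse}. Each other shift is reported with probability at most $3/N$.
\end{theorem}
\begin{proof}
The numbers $X^*(i)$ form the ordinary cross-correlation of $\beta$ with the array whose $j$th entry is $\sum_{c:(c,j)\in B}\rho(c,j)\alpha_c$. The running time then follows from Lemmas~\ref{lem:separate}, \ref{lem:encode} and~\ref{lem:correlate}. All numbers have $O(\log n+\log s)$ bits by Lemma~\ref{lem:encode}(iii).

If $i$ fits, Lemma~\ref{lem:correlate} shows that $X_{\rho,b}(i)=X^*(i)$ and that the reported sum is correct. Suppose that $i$ does not fit, and take $(c,j)\in B$ with $(c,j+i)\notin A$. Fix the folds and regard the numbers drawn in Step~2 as indeterminates. By Lemma~\ref{lem:encode}(ii), $X_{\rho,b}(i)$ is a linear combination of monomials $\rho(\kappa)\alpha_{c'}\beta_{x'}$ with $(c',x')\in A$. It therefore does not contain the monomial $\rho(c,j)\alpha_c\beta_{j+i}$, which has coefficient one in $X^*(i)$. So $X_{\rho,b}(i)-X^*(i)$ is a non-zero polynomial of degree three. By the Schwartz--Zippel lemma~\cite{Sch80} it vanishes with probability at most $3/N$.
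\end{proof}

\section{Matching with repeated variables}\label{sec:trees}

We now reduce \FC to sparse arrays of total size $O(n)$, and then reduce \TM to \FC. The trees are binary until Section~\ref{sec:match}.

\subsection{Chains and tracks}\label{sec:chains}

Let $\theta$ be a primitive binary word of length $p\leq m$. A \emph{$\theta$-chain} is a maximal sequence of text nodes $v_0,v_1,\ldots,v_k$ with $v_{q+1}=v_q\theta$. The $\theta$-chains partition $T$, and they can be listed in $O(n)$ time as explained in Section~\ref{sec:notation}.

Every binary word has a unique factorisation $\theta^jc$ in which $\theta$ is not a prefix of $c$. We call $c$ its \emph{track}. For a node $v_i$ of a chain we have
\begin{equation}\label{eq:shift}
  v_i\,\theta^jc\in T\iff i+j\leq k\ \text{ and }\ v_{i+j}\,c\in T\,,
\end{equation}
and in that case $v_i\theta^jc=v_{i+j}c$. Thus moving the pattern along a chain shifts positions and leaves tracks unchanged.

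Different chains can run through the same nodes of the text, but only during their first steps. Write $\operatorname{path}(v)=\{v\eta : \eta\text{ is a proper prefix of }\theta\}$, where the empty prefix is included.

\begin{lemma}\label{lem:disjoint}
If $v$ and $v'$ are distinct words that both end with $\theta$, then $\operatorname{path}(v)$ and $\operatorname{path}(v')$ are disjoint.
\end{lemma}
\begin{proof}
Suppose that $v\eta=v'\eta'$ for proper prefixes $\eta,\eta'$ of $\theta$. The last $p$ letters of this word are the rotation of $\theta$ by $|\eta|$, and also its rotation by $|\eta'|$. As $\theta$ is primitive, $|\eta|=|\eta'|$, and so $v=v'$.
\end{proof}

\subsection{Choosing the chains}

We assume that $m\geq12$, since otherwise the naive algorithm takes $O(n)$ time. Start at the root of $P$ and move to a child with at least $m/3$ nodes in its subtree for as long as there is one. The address $z$ at which we stop is the \emph{spine}. The subtree of $P$ at $z$ has at least $m/3$ and fewer than $2m/3+1$ nodes. Hence at least $m/3-1\geq m/4$ nodes of $P$ lie outside it, and $z$ is not empty. Let $\theta$ be the prefix of $z$ whose length $p$ is the smallest period of $z$. In the rest of this section, chains are $\theta$-chains.

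A text node $v$ is \emph{large} if $|\sub(v)|\geq m/3$. The large nodes form a tree that contains the root of $T$ and has at most $3n/m$ leaves. There are therefore fewer than $3n/m$ \emph{forks}, by which we mean nodes with two large children. Deleting the edges from forks to their children cuts the large nodes into at most $6n/m$ downward paths, which we call \emph{segments}. The \emph{anchor} of a node is its deepest large ancestor, possibly the node itself. We will use the following observation twice.
\begin{quote}
$(*)$ Let $v'$ be a large descendant of $v$, and let $\Pi$ be the path from $v$ to $v'$ with $v'$ removed. If $\Pi$ contains no fork, then every node of $\sub(v)\setminus\sub(v')$ has its anchor on $\Pi$.
\end{quote}
Indeed, the only large child of a node on $\Pi$ is the next node on the way to $v'$.

A node $v$ is a \emph{candidate} if $vz$ is a large node of $T$ and $|\sub(v)\setminus\sub(vz)|\geq m/4$. Every node at which $P$ fits is a candidate. A chain is \emph{active} if it contains a candidate.

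\begin{lemma}\label{lem:active}
There are at most $20n/m$ active chains.
\end{lemma}
\begin{proof}
Choose one candidate $x$ from each active chain and assign it to the segment that contains $xz$. Fix a segment $\Gamma$, and let $x_1,\ldots,x_t$ be the candidates assigned to it, in order of depth. All the nodes $x_i$ and $x_iz$ lie on the path from the root to the last node of $\Gamma$.

Write $x_{i+1}=x_iy$. We claim that $|y|>|z|/2$. Suppose otherwise. Since $x_iz$ is an ancestor of $x_iyz$, the word $z$ is a prefix of $yz$. So $y$ is a prefix of $z$ and $|y|$ is a period of $z$. As $p\leq|y|$, we have $p+|y|\leq|z|$, and hence $\gcd(p,|y|)$ is a period of $z$. By the minimality of $p$, the word $y$ is a power of $\theta$. Then $x_i$ and $x_{i+1}$ belong to the same chain, which is a contradiction.

It follows that $x_{i+2}$ is a descendant of $x_iz$. In particular $x_i\in\Gamma$ for $i\geq3$. Let $E(\Gamma)$ be the set of descendants of the first node of $\Gamma$ that are not descendants of its last node. The sets $\sub(x_i)\setminus\sub(x_iz)$ for $i=3,5,7,\ldots$ are disjoint subsets of $E(\Gamma)$. There are at least $(t-2)/2$ of them, and each has at least $m/4$ nodes. Therefore $t\leq2+8|E(\Gamma)|/m$.

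By $(*)$, every node of $E(\Gamma)$ has its anchor in $\Gamma$, so the sets $E(\Gamma)$ are disjoint. Summing over the segments gives at most $12n/m+8n/m$ active chains.
\end{proof}

Let $\mathcal C$ be the set of tracks of the words in $P$. It is prefix-closed and has at most $m$ elements, which we identify with integers in $[m]$. The pattern becomes the set of $m$ keys
\begin{equation*}
  B=\{(c,j) : c\in\mathcal C,\ \theta^jc\in P\}\,,\qquad w(c,j)=w(\theta^jc)\,.
\end{equation*}
An active chain $V=(v_0,\ldots,v_k)$ becomes the set of keys
\begin{equation*}
  A_V=\{(c,q) : c\in\mathcal C,\ 0\leq q\leq k,\ v_qc\in T\}\,,\qquad a(c,q)=a(v_qc)\,.
\end{equation*}
By~\eqref{eq:shift}, $P$ fits at $v_i$ if and only if $B+i\subseteq A_V$. In that case the sum required at $v_i$ is the sum~\eqref{eq:sparse}.

\begin{lemma}\label{lem:size}
The sets $A_V$ of the active chains have total size $O(n)$. They and $B$ can be constructed in $O(n)$ time.
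\end{lemma}
\begin{proof}
A chain node $v$ contributes one key for each $c\in\mathcal C$ with $vc\in T$. The nodes $vc$ are distinct and lie in $\Delta(v)=\sub(v)\setminus\sub(v\theta)$. So $v$ contributes at most $\min(m,|\Delta(v)|)$ keys.

In an active chain, let $q^*$ be the least index $q$ for which $v_q\theta$ is not a large node of $T$. The nodes $v_0$ and $v_{q^*}$ contribute at most $2m$ keys. For $q>q^*$ the sets $\Delta(v_q)$ are disjoint subsets of $\sub(v_{q^*}\theta)$, so these nodes contribute fewer than $m/3$ keys in all. By Lemma~\ref{lem:active}, this accounts for $O(n)$ keys over all active chains.

Each remaining node $v=v_q$ has $1\leq q<q^*$, so $v$ ends with $\theta$ and $v\theta$ is large. By Lemma~\ref{lem:disjoint}, the sets $\operatorname{path}(v)$ of these nodes are pairwise disjoint, even across chains. Fewer than $3n/m$ of them contain a fork, and those nodes contribute at most $3n$ keys. For the others, $(*)$ shows that every node of $\Delta(v)$ has its anchor in $\operatorname{path}(v)$. Their sets $\Delta(v)$ are therefore disjoint, and they contribute at most $n$ keys.

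For the construction, we find subtree sizes, candidates and chains in $O(n)$ time. For each $j$, we take the part of $P$ that lies below $\theta^j$ but not below $\theta^{j+1}$ and merge it into a binary trie. These parts partition $P$, so this produces the trie of $\mathcal C$ and the set $B$ in $O(m)$ time. The keys contributed by $v$ are listed in constant time each by traversing this trie and the subtree at $v$ together.
\end{proof}

\subsection{Correlation at the nodes where the pattern fits}

A long chain would cost a factor $\log n$ in the FFT, so we cut it into windows. Let $L=1+\max\{j:\theta^j\in P\}$. Then $L\leq m$ and $B\subseteq[m]\times[L]$. For an active chain $V=(v_0,\ldots,v_k)$ and each $g\in\{0,L,2L,\ldots\}$ with $g\leq k$, define the \emph{window}
\begin{equation*}
  A_{V,g}=\{(c,q-g) : (c,q)\in A_V,\ g\leq q<g+2L\}\,,
\end{equation*}
with the values inherited from $A_V$. Algorithm~\ref{alg:fit} puts the pieces together.

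\begin{algorithm}[t]
\caption{Solution to \FC.\label{alg:fit}}
\begin{enumerate}
  \item Find the spine $z$, the word $\theta$ and the active chains.
  \item Construct $B$ and the windows of all active chains. Discard every window with fewer than $m$ keys.
  \item Run Algorithm~\ref{alg:sparse} on $B$ and each remaining window $A_{V,g}$, with $s=2|A_{V,g}|$ and $N=3n^{\gamma+1}$.
  \item For each reported shift $i$ with $i<L$ and $g+i\leq k$, report the node $v_{g+i}$ of $V$ together with the sum computed for $i$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:fit}
For every constant integer $\gamma\geq1$, \FC can be solved in $O(n\log m)$ expected time. Every node at which $P$ fits is reported with the correct sum. With probability at least $1-n^{-\gamma}$ no other node is reported.
\end{theorem}
\begin{proof}
Consider Algorithm~\ref{alg:fit}. Every node at which $P$ fits lies on an active chain, and every node of an active chain is $v_{g+i}$ for exactly one window and one $i\in[L]$. Since all positions in $B+i$ are smaller than $2L$, the pattern fits at $v_{g+i}$ if and only if $B+i\subseteq A_{V,g}$. This is impossible if the window has fewer than $m$ keys. For any other window $s\geq2m\geq2L$, so $B$ and $A_{V,g}$ are subsets of $[s]\times[s]$ with at most $s$ keys each, and Theorem~\ref{thm:sparse} applies. Each node is tested at most once, so the probability of a false report is at most $3n/N=n^{-\gamma}$.

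Each key of $A_V$ lies in at most two windows. By Lemma~\ref{lem:size}, Steps~1 and~2 take $O(n)$ time and the parameters $s$ sum to $O(n)$. A window has at most $2Lm\leq2m^2$ keys, so $\log s=O(\log m)$. Steps~3 and~4 therefore take $O(n\log m)$ expected time.
\end{proof}

\subsection{Testing labels and equalities}\label{sec:match}

We return to terms. Write $\lab(x)$ for the symbol at a node $x$. In $O(n)$ time we can give each text node an integer $\id(x)\in[n]$ such that $\id(x)=\id(x')$ if and only if $T|_x=T|_{x'}$~\cite{DST80}. Let $U$ be the set of variable leaves of $P$, and let $\pi$ be a permutation of $U$ whose cycles are the sets of occurrences of the individual variables. Because symbols determine arities, $P$ matches at $v$ if and only if $P$ fits at $v$ and
\begin{equation}\label{eq:conditions}
  \lab(vu)=\lab(u)\ \text{ for all }u\in P\setminus U,\qquad
  \id(vu)=\id(v\,\pi(u))\ \text{ for all }u\in U.
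\end{equation}

\begin{theorem}\label{thm:match}
For every constant integer $\gamma\geq1$, \TM can be solved in $O(n\log m)$ expected time. Every match is reported. With probability at least $1-n^{-\gamma}$ no other node is reported.
\end{theorem}
\begin{proof}
Draw $r_u$ for $u\in P$ independently and uniformly from $\{1,\ldots,n^{\gamma+2}\}$. For a node $v$ at which $P$ fits, put
\begin{equation*}
  F(v)=\sum_{u\in P\setminus U}r_u\big(\lab(vu)-\lab(u)\big)+\sum_{u\in U}r_u\big(\id(vu)-\id(v\,\pi(u))\big)\,.
\end{equation*}
Collecting terms gives
\begin{equation*}
  F(v)=\sum_{u\in P\setminus U}r_u\lab(vu)+\sum_{u\in U}\big(r_u-r_{\pi^{-1}(u)}\big)\id(vu)-\sum_{u\in P\setminus U}r_u\lab(u)\,.
\end{equation*}
The last sum does not depend on $v$. The first two are instances of \FC, in which the nodes left out of the sum have weight zero. We solve both by Theorem~\ref{thm:fit}, with $\gamma+1$ in place of $\gamma$. We report $v$ if both calls report it and the resulting value of $F(v)$ is zero. This takes $O(n\log m)$ expected time.

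If $P$ matches at $v$, then both calls report $v$ with the correct sums, and $F(v)=0$ by~\eqref{eq:conditions}. If $P$ fits at $v$ but does not match, then $F(v)$ is a non-zero linear form in the $r_u$, and it vanishes with probability at most $n^{-\gamma-2}$. The probability that the first call reports any node at which $P$ does not fit is at most $n^{-\gamma-1}$. The total probability of error is at most $2n^{-\gamma-1}\leq n^{-\gamma}$.
\end{proof}

A string $s_0s_1\cdots$ can be written as the term $f(s_0,f(s_1,\ldots))$, with a fresh variable closing the pattern. So \TM contains both function matching and string matching with wildcards in the pattern, and the known near-linear algorithms for these rely on convolution. Apart from cross-correlations of total length $O(n)$, our algorithm spends only $O(n\log\log m)$ expected time.

\section{Correlation at every node}\label{sec:general}

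In this section the pattern need not fit, and the encoding of Section~\ref{sec:sparse} no longer applies. The trees are again binary. A \emph{pair} is a choice of $v\in T$ and $u\in P$ with $vu\in T$. It contributes $w(u)a(vu)$ to $C(v)$, and we call $vu$ its \emph{end}. We will add up most contributions one at a time, charging the work to the ends, and leave only frequently used tracks to the FFT.

Let $\tau=\lceil\sqrt m\rceil$. The pairs with $|u|<16\tau$ are called \emph{short}. We divide the others into $O(\log m)$ \emph{scales}. For $D=8\tau,16\tau,32\tau,\ldots$, scale $D$ consists of the pairs with $2D\leq|u|<4D$. A \emph{stem} of scale $D$ is the prefix of length $D$ of some $u\in P$ with $2D\leq|u|<4D$. We write $P_y$ for the set of such words $u$ that have the stem $y$. Each stem has at least $D$ descendants in $P$, so there are at most $m/D$ stems of scale $D$, and $O(\tau)$ stems in all. We can therefore afford $O(n)$ time for each stem.

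\subsection{Stems with a long period}

A stem is \emph{periodic} if its smallest period is at most $\tau$.

\begin{lemma}\label{lem:aperiodic}
The contributions of the pairs of scale $D$ whose stems are not periodic can be added in $O(n\tau)$ time.
\end{lemma}
\begin{proof}
For each such stem $y$, find all pairs of nodes $v,vy\in T$. For each of them, traverse the subtree of $P$ at $y$ and the subtree of $T$ at $vy$ together, down to relative depth $3D-1$, and add to $C(v)$ the contributions of the words in $P_y$ that are met. This takes constant time for each text node visited.

A node $x$ is visited once for each of its ancestors within distance $3D$ that ends with $y$. Two such ancestors are more than $\tau$ apart, since otherwise their distance would be a period of $y$. So $x$ is visited at most $3D/\tau+1\leq4D/\tau$ times for each stem, and at most $4m/\tau\leq4\tau$ times in all.
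\end{proof}

\subsection{Stems with a short period}

Let $y$ be a periodic stem of scale $D$ with smallest period $p\leq\tau\leq D/8$. Let $\theta$ be its prefix of length $p$, and put $e=\lfloor D/p\rfloor\geq8$. At a given scale, $\theta$ determines $y$. A text node is \emph{deep} for $y$ if it ends with $\theta^e$. The deep nodes of a $\theta$-chain $v_0,\ldots,v_k$ are $v_e,\ldots,v_k$, and we call the chain \emph{long} if $k\geq e$.

Every $u\in P_y$ factorises as $\theta^jc$ with $j\geq e$. So the end of a pair $(v,u)$ has the form $v'c$, where $v'=v\theta^j$ is deep. This leads to the following definition.

\begin{definition}
A \emph{split} of $x\in T$ at scale $D$ is a triple $(y,v',c)$ such that $y$ is a periodic stem of scale $D$, the node $v'$ is deep for $y$, $x=v'c$, $|c|<4D$, and the word $\theta$ belonging to $y$ is not a prefix of $c$. The \emph{period} of the split is $|\theta|$.
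\end{definition}

\begin{lemma}\label{lem:splits}
For every $x\in T$ and every scale, the reciprocals of the periods of the splits of $x$ sum to at most $20$.
\end{lemma}
\begin{proof}
Cut the word $x$ into blocks of length $D/4$, starting from its end. In a split, the suffix $\theta^e$ of $v'$ has length more than $7D/8$ and lies within the last $5D$ letters of $x$. It therefore covers one of the last $20$ full blocks. Fix such a block $G$. It suffices to show that the splits that cover $G$ all have the same period $p$, and that there are at most $p$ of them.

If a split with period $p$ covers $G$, then $G$ has period $p$, its first $p$ letters are a rotation of $\theta$, and $|G|\geq2\tau\geq2p$. If $G$ had a smaller period $q$, then it would have period $\gcd(p,q)<p$, and this rotation would not be primitive. So $p$ is the smallest period of $G$.

Number the letters of $x$ from one. Let $f$ be the last position for which the factor of $x$ from the start of $G$ to position $f$ has period $p$. Then $|v'|\leq f$. Also $f<|v'|+p$, since otherwise the $p$ letters after $v'$ would repeat the last $p$ letters of $v'$, and $\theta$ would be a prefix of $c$. This leaves at most $p$ choices for $v'$. Each choice determines $c$ and $\theta$, and hence $y$.
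\end{proof}

For a track $c$ with respect to $\theta$, let $J_c=\{j:\theta^jc\in P_y\}$. We call $c$ \emph{heavy} if $|J_c|>\tau/p$, and \emph{light} otherwise. Algorithm~\ref{alg:general} gives the complete method.

\begin{algorithm}[t]
\caption{Solution to \TC.\label{alg:general}}
\begin{enumerate}
  \item For each $v\in T$, traverse $P$ and the subtree at $v$ together to depth $16\tau-1$ and add the contributions of the short pairs.
  \item At every scale, handle the stems that are not periodic by Lemma~\ref{lem:aperiodic}.
  \item For every periodic stem $y$, list the $\theta$-chains and build the trie of the tracks of the words in $P_y$. Then do the following for each long chain $v_0,\ldots,v_k$.
  \begin{enumerate}
    \item For each $q\geq e$, traverse the trie and the subtree at $v_q$ together, finding all words $c$ of the trie with $v_qc\in T$.
    \item If such a $c$ is light, add $w(\theta^jc)\,a(v_qc)$ to $C(v_{q-j})$ for every $j\in J_c$ with $j\leq q$.
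    \item For each heavy $c$, compute $\sum_{j\in J_c}w(\theta^jc)\,a(v_{i+j}c)$ for all $0\leq i\leq k$ by the FFT, taking the value of a missing node to be zero. Add the result to $C(v_i)$.
  \end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:general}
\TC can be solved deterministically in $O(n\sqrt m\log m)$ time.
\end{theorem}
\begin{proof}
Consider Algorithm~\ref{alg:general}. A pair that is not short has one scale and one stem. If the stem is periodic, then the pair is $(v_i,\theta^jc)$ with $j\geq e$, and by~\eqref{eq:shift} its end is $v_{i+j}c$ for a deep node $v_{i+j}$ of a long chain. It is then counted exactly once, in Step~3(b) or Step~3(c). Nothing but pairs is counted, so the output is correct.

Each node is the end of at most $16\tau$ short pairs, so Step~1 takes $O(n\tau)$ time. Step~2 takes $O(n\tau\log m)$ time. Listing the chains and building the trie, as in Lemma~\ref{lem:size}, takes $O(n)$ time for each stem and $O(n\tau)$ time in all.

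Each node found in Step~3(a) gives a different split $(y,v_q,c)$ of $v_qc$. Steps~3(a) and~3(b) spend $O(1+\tau/p)=O(\tau/p)$ time on a split of period $p$. By Lemma~\ref{lem:splits} they take $O(n\tau)$ time at each scale.

For Step~3(c), fix a stem $y$. By Lemma~\ref{lem:disjoint}, the sets $\operatorname{path}(v_q)$ with $1\leq q<k$ are disjoint over all $\theta$-chains, and each consists of $p$ nodes of $T$. Since $k\geq8$ for a long chain, the long chains have at most $2n/p$ nodes in total. The array of weights of a heavy track has length at most $\min(m,4D/p+1)$, which is $O(k)$ because $k\geq e$. The array of values is read off from Step~3(a). One heavy track therefore costs $O(k\log m)$ time on one long chain, and $O((n/p)\log m)$ time on all of them. There are at most $|P_y|p/\tau$ heavy tracks, so the stem costs $O(n|P_y|\tau^{-1}\log m)$ time. The sets $P_y$ are disjoint over all stems and scales. The total is $O(nm\tau^{-1}\log m)=O(n\tau\log m)$.
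\end{proof}

\subsection{Overlaps of linear terms}

\begin{corollary}\label{cor:overlap}
\LO can be solved deterministically in $O(n\sqrt m\log m)$ time.
\end{corollary}
\begin{proof}
Two linear terms without common variables are unifiable if and only if there is no address at which they carry different function symbols. Necessity is clear, and sufficiency follows by induction. If one term is a variable, then it does not occur in the other and they unify. Otherwise the root symbols agree, and different pairs of corresponding arguments share no variables, so their unifiers can be combined.

Let $\chi$ be zero at variables and one at all other nodes. Then $P$ and $T|_v$ are unifiable if and only if
\begin{equation*}
  \sum_{u\in P\,:\;vu\in T}\chi(u)\,\chi(vu)\,\big(\lab(u)-\lab(vu)\big)^2=0\,.
\end{equation*}
As in string matching with wildcards~\cite{CC07}, expanding the square gives three correlations. We compute them by Theorem~\ref{thm:general}.
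\end{proof}

The gap between Theorems~\ref{thm:fit} and~\ref{thm:general} has a simple explanation. Take a text string and a pattern string of length $m$, rename their symbols to integers in $[m+1]$, and write these as binary codes of equal length $O(\log m)$. Represent a string $S$ by the tree of all prefixes of the words $1^i0\,\mathrm{code}(S[i])$. Give these words weight or value one, and all other nodes zero. Then $C(1^i)$ is the number of matching symbols at alignment $i$. A near-linear algorithm for \TC would therefore give one for text-to-pattern Hamming distances, and through a known reduction (see~\cite{FJPU26}) a near-quadratic one for Boolean matrix multiplication.

\section{Discussion}\label{sec:discussion}

Repeated variables can be added to tree pattern matching without leaving near-linear time, provided that a small probability of error is acceptable. We do not know how to remove this proviso. A deterministic or Las Vegas near-linear algorithm for \TM would give one for function matching, where none is known.

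For \TC our exponent is $1/2$, while the special case of Hamming distances is now known to lie below it~\cite{FJPU26}. The methods of that paper address sums like those in Step~3(c) of Algorithm~\ref{alg:general}, but an improvement would also have to deal with stems whose length and period are both close to $\sqrt m$. Finally, our algorithm for overlaps needs both terms to be linear, and both algorithms need the text to be given as a tree. It would be interesting to know whether the quadratic bound can be broken for unification with repeated variables on both sides, or for a text stored as a directed acyclic graph with shared subterms.

\begin{thebibliography}{MWHC96}
\small

\bibitem[AALP06]{AALP06}
A.~Amir, Y.~Aumann, M.~Lewenstein and E.~Porat.
Function matching.
\emph{SIAM J. Comput.} 35(5), 2006.

\bibitem[Abr87]{Abr87}
K.~Abrahamson.
Generalized string matching.
\emph{SIAM J. Comput.} 16(6), 1987.

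\bibitem[BCC+13]{BCC13}
A.~Butman, P.~Clifford, R.~Clifford, M.~Jalsenius, N.~Lewenstein, B.~Porat, E.~Porat and B.~Sach.
Pattern matching under polynomial transformation.
\emph{SIAM J. Comput.} 42(2), 2013.

\bibitem[BE22]{BE22}
M.~Bouwman and R.~Erkens.
Term rewriting based on set automaton matching.
arXiv:2202.08687, 2022.

\bibitem[CC07]{CC07}
P.~Clifford and R.~Clifford.
Simple deterministic wildcard matching.
\emph{Inform. Process. Lett.} 101(2), 2007.

\bibitem[CH02]{CH02}
R.~Cole and R.~Hariharan.
Verifying candidate matches in sparse and wildcard matching.
\emph{STOC}, 2002.

\bibitem[CH03]{CH03}
R.~Cole and R.~Hariharan.
Tree pattern matching to subset matching in linear time.
\emph{SIAM J. Comput.} 32(4), 2003.

\bibitem[CHI99]{CHI99}
R.~Cole, R.~Hariharan and P.~Indyk.
Tree pattern matching and subset matching in deterministic $O(n\log^3n)$-time.
\emph{SODA}, 1999.

\bibitem[CKRT04]{CKRT04}
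B.~Chazelle, J.~Kilian, R.~Rubinfeld and A.~Tal.
The Bloomier filter: an efficient data structure for static support lookup tables.
\emph{SODA}, 2004.

\bibitem[DGM94]{DGM94}
M.~Dubiner, Z.~Galil and E.~Magen.
Faster tree pattern matching.
\emph{J. ACM} 41(2), 1994.

\bibitem[DST80]{DST80}
P.~J. Downey, R.~Sethi and R.~E. Tarjan.
Variations on the common subexpression problem.
\emph{J. ACM} 27(4), 1980.

\bibitem[FJPU26]{FJPU26}
N.~Fischer, C.~Jin, A.~Polak and P.~Uzna\'nski.
Text-to-pattern Hamming distances in time $O(n^{3/2-\epsilon})$.
arXiv:2612.33667, 2026.

\bibitem[FLOS23]{FLOS23}
N.~Fleischhacker, K.~G. Larsen, M.~Obremski and M.~Simkin.
Invertible Bloom lookup tables with less memory and randomness.
arXiv:2306.07583, 2023.

\bibitem[FW65]{FW65}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proc. Amer. Math. Soc.} 16(1), 1965.

\bibitem[HO82]{HO82}
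C.~M. Hoffmann and M.~J. O'Donnell.
Pattern matching in trees.
\emph{J. ACM} 29(1), 1982.

\bibitem[Ind98]{Ind98}
P.~Indyk.
Faster algorithms for string matching problems: matching the convolution bound.
\emph{FOCS}, 1998.

\bibitem[KMP77]{KMP77}
D.~E. Knuth, J.~H. Morris and V.~R. Pratt.
Fast pattern matching in strings.
\emph{SIAM J. Comput.} 6(2), 1977.

\bibitem[Kos89]{Kos89}
S.~R. Kosaraju.
Efficient tree pattern matching.
\emph{FOCS}, 1989.

\bibitem[MWHC96]{MWHC96}
B.~S. Majewski, N.~C. Wormald, G.~Havas and Z.~J. Czech.
A family of perfect hashing methods.
\emph{Comput. J.} 39(6), 1996.

\bibitem[RR92]{RR92}
R.~Ramesh and I.~V. Ramakrishnan.
Nonlinear pattern matching in trees.
\emph{J. ACM} 39(2), 1992.

\bibitem[Sch80]{Sch80}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
\emph{J. ACM} 27(4), 1980.

\bibitem[TII+13]{TIIBT13}
T.~Tanaka, T.~I, S.~Inenaga, H.~Bannai and M.~Takeda.
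Computing convolution on grammar-compressed text.
arXiv:1303.3945, 2013.

\bibitem[Vau26]{Vau26}
T.~Vaughn.
A simple Las Vegas algorithm for sparse nonnegative convolution.
arXiv:2608.16123, 2026.

\end{thebibliography}

\end{document}
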